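\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title[Undecidability of Delay-Independent Stability]{Tilings and the Undecidability of Delay-Independent Stability of Dynamical Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
This paper asks whether one can determine if a nonlinear dynamical network is globally stable for every choice of constant time-delays. We show that no algorithm can do so, even for the scalar equation $x^{k+1}=f(x^k,x^{k-\tau})$ with $f$ a polynomial on a square. It is also undecidable whether some delay stabilizes such an equation. Both results hold for equations whose set of stable delays is unchanged by small perturbations of $f$. The first also holds for Cohen-Grossberg networks with $\tanh$ activation and a single delayed connection. We then classify the graphs of interactions on which this happens. If no two cycles of the graph meet, delays never affect global stability and stability is decidable. On every other graph both statements fail. The main tool is a robust encoding of Wang tilings in a scalar equation with two delays.
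\end{abstract}

\section{Introduction}
The elements of a biological or technological network act on one another only after some time has passed. These delays are rarely known precisely, and they can turn a network that settles to an equilibrium into one that oscillates. A basic problem is therefore to recognize the networks that are globally stable whatever their delays happen to be. A companion problem is to recognize the unstable networks that a well chosen delay will stabilize.

Bunimovich and Webb \cite{BW2012,BW2013} approach the first problem through a matrix of Lipschitz constants. If its spectral radius is less than one then the network is globally stable, and it remains so when a constant delay is placed on each connection. Their procedures of network expansion and restriction enlarge the class of networks to which this test applies. The test has since been extended to time-varying delays \cite{RW} and to differential equations \cite{LW}. For linear networks with time-varying delays it is also necessary \cite{CM}. Other conditions come from asynchronous computation \cite{Bertsekas} and from monotonicity \cite{DL}. For general nonlinear networks with constant delays, however, the available tests give only sufficient conditions.

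In this paper we show that this gap cannot be closed. No algorithm decides whether the equation
\begin{equation}\label{one}
x^{k+1}=f(x^k,x^{k-\tau}),
\end{equation}
with $f$ a polynomial, is globally stable for every $\tau$ (see theorem \ref{all}). Nor does any algorithm decide whether it is globally stable for some $\tau$ (see theorem \ref{some}). It follows that every sound computable test, including any hierarchy of expansions, restrictions or matrix inequalities, misses some equation that is stable for all delays. The first result carries over to the neural networks that serve as the main example in \cite{BW2013} (see theorem \ref{CG}).

We also determine the role played by the network's topology. The abstract of \cite{BW2013} states that non-distributed delays do not change whether a network is globally stable. What is proved there is that such delays do not change the outcome of the spectral test, and \cite{RW} contains a stable network that delays destabilize. We show that the literal statement holds for all networks on a given graph exactly when no two cycles of the graph share a vertex. These are also exactly the graphs on which delay-independent stability is decidable (see theorem \ref{graph}).

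Two kinds of negative results were known before. Delay-independent stability of linear differential equations is NP-hard \cite{TO}, and global stability of saturated linear systems without delays is undecidable \cite{BBKT}. The latter result stores the tape of a Turing machine in the digits of the state. Such encodings are fragile, and reachability becomes decidable for systems that are insensitive to small noise \cite{AB}. Our mechanism is different. The equations we construct have one variable, their stability for each single delay is settled by a finite computation, and small perturbations change none of the answers. The undecidability comes entirely from the delay being unknown.

The proofs view a delayed equation as a system on a two-dimensional lattice, an idea that goes back to \cite{Arecchi}, and they use the undecidability of tiling problems \cite{Berger,GK}. The closest earlier results concern cellular automata, whose convergence to a fixed point is undecidable on the line \cite{Kari} and on rings of all sizes \cite{MR}. The device of cutting a tiling into strips, used in section 4, is familiar from the study of periods of tilings \cite{JV}. The main new difficulty is continuity. A real-valued function cannot pass from one symbol to another without taking the values in between, and these values may sustain orbits that correspond to no tiling. We overcome this by alternating steps that may output any symbol with steps whose output cannot be wrong.

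The paper is organized as follows. Section 2 defines time-delayed networks and their stability. Section 3 associates with each set of tiles an open set of equations and finds exactly which delays destabilize them. Section 4 uses this to prove the undecidability results, and section 5 classifies the graphs of interactions. In sections 3 to 5 the results are stated first and proved at the end of the section.

\section{Time-Delayed Dynamical Networks and Global Stability}

\subsection{Time-Delayed Dynamical Networks}
Throughout the paper $X=[-1,1]$. Let $\Gamma$ be a directed graph on the vertices $1,\dots,n$, with loops allowed and no multiple edges. We write $\mathcal{I}_j$ for the set of vertices $i$ having an edge from $i$ to $j$. By a \emph{cycle} we mean a directed cycle without repeated vertices, and a loop counts as a cycle.

\begin{definition}
A \emph{dynamical network on} $\Gamma$ is a collection of continuous functions $F_j:X^{\mathcal{I}_j}\to X$ for $1\leq j\leq n$. Given an integer \emph{delay} $\tau_{ij}\geq0$ on each edge, the \emph{orbits} of the time-delayed network are the solutions of
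\begin{equation}\label{net}
x_j^{k+1}=F_j\big((x_i^{k-\tau_{ij}})_{i\in\mathcal{I}_j}\big),\qquad k\geq0,
\end{equation}
with arbitrary initial values in $X$. The time-delayed network is \emph{globally stable} if all of its orbits converge to the same point. The network is \emph{delay-independent stable} if this holds for every choice of delays.
\end{definition}

In the language of \cite{BW2013} these delays are non-distributed, and the local dynamics have been absorbed into $F$. We do not require $F_j$ to depend on each of its variables. A \emph{polynomial} always has rational coefficients and is assumed to map its cube into $X$. It can therefore be given as input to an algorithm.

\subsection{Equations with Two Delays}
For a continuous function $f:X^2\to X$ and integers $a,b\geq1$ let $E_f(a,b)$ be the equation
$$x^k=f(x^{k-a},x^{k-b}),\qquad k\geq1.$$
Global stability is defined as before. If $d=\gcd(a,b)$ then the residue classes of $k$ modulo $d$ evolve independently according to $E_f(a/d,b/d)$. Hence $E_f(a,b)$ is globally stable if and only if $E_f(a/d,b/d)$ is. Equation (\ref{one}) is $E_f(1,\tau+1)$.

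\begin{definition}
The \emph{stability chart} of $f$ is the set of $\tau\geq0$ for which (\ref{one}) is globally stable. We call $f$
\begin{itemize}
\item \emph{delay-independent stable} if its stability chart contains every $\tau$;
\item \emph{uniformly stable} if there are $\tilde x\in X$, $C>0$ and $0<\lambda<1$ such that $|x^k-\tilde x|\leq C\lambda^{k/(\tau+2)}$ for all $\tau$, all orbits of (\ref{one}) and all $k\geq0$;
\item \emph{robust} if $f\in C^1(X^2)$ and all functions in some $C^1$ neighborhood of $f$ have the same stability chart.
\end{itemize}
\end{definition}

For instance, if $|\partial_1f|+|\partial_2f|<1$ and $|f|<1$ on $X^2$ then $f$ has all three properties.

\section{Tilings and Time-Delays}

\subsection{Tile Sets}
A \emph{tile set} $\mathcal{T}=(S,H,V)$ is a nonempty finite set $S$ of tiles together with relations $H,V\subseteq S\times S$. A \emph{tiling} is a map $\theta:\mathbb{Z}^2\to S$ such that
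$$\big(\theta(m,\ell),\theta(m+1,\ell)\big)\in H\quad\text{and}\quad\big(\theta(m,\ell),\theta(m,\ell+1)\big)\in V$$
for all $m,\ell$. A vector $(u,v)$ is a \emph{period} of $\theta$ if $\theta(m+u,\ell+v)=\theta(m,\ell)$ for all $m,\ell$. The tiling is \emph{periodic} if it has the periods $(p,0)$ and $(0,p)$ for some $p\geq1$. By compactness, a tile set that tiles arbitrarily large squares has a tiling. The following is the theorem of Berger \cite{Berger} as strengthened by Gurevich and Koryakov \cite{GK}.

\begin{theorem}\label{GK}
There is no algorithm that halts on every tile set, answers yes if the tile set has no tiling, and answers no if it has a periodic tiling.
\end{theorem}

In particular it is undecidable whether a tile set has a tiling, and whether it has a periodic one. A single period, on the other hand, is easy to test.

\begin{lemma}\label{helix}
Let $u$ and $v$ be coprime. The formula $\theta(m,\ell)=\sigma_{mv-\ell u}$ matches the tilings with period $(u,v)$ with the sequences $(\sigma_t)_{t\in\mathbb{Z}}$ satisfying
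$$(\sigma_t,\sigma_{t+v})\in H\quad\text{and}\quad(\sigma_t,\sigma_{t-u})\in V\quad\text{for all }t.$$
It is decidable whether such a sequence exists. If one does then there is a periodic one, and so $\mathcal{T}$ has a periodic tiling.
\end{lemma}

\begin{proof}
The map $(m,\ell)\mapsto mv-\ell u$ is onto $\mathbb{Z}$ and its kernel is generated by $(u,v)$. This gives the first claim. The sequences in question are the bi-infinite walks in the finite graph whose vertices are the valid blocks of length $|u|+|v|+1$ and whose edges are overlaps. Such a walk exists if and only if this graph has a cycle.
\end{proof}

We define the \emph{spectrum} of $\mathcal{T}$ to be
$$\Sp(\mathcal{T})=\{N\geq1:\mathcal{T}\text{ has a tiling with period }(N-1,N)\}.$$

\subsection{Admissible Interactions}
Let $\mathcal{T}=(S,H,V)$ be a tile set, let $h=1/(64|S|)$ and let $D=[-\frac1{10},\frac1{10}]$. Label the $2|S|$ numbers $\frac12+(8j-4)h$, $1\leq j\leq 2|S|$, as $\alpha_s$ and $\beta_s$ for $s\in S$. For $r=1,2,3$ put
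$$A_s^r=[\alpha_s-rh,\alpha_s+rh]\quad\text{and}\quad B_s^r=[\beta_s-rh,\beta_s+rh].$$
The intervals $A_s^3$ and $B_s^3$ are pairwise disjoint and lie in $(\frac12,\frac34)$. A number in $A_s^3$ is said to have \emph{type $A$} and \emph{tile} $s$, and likewise for $B_s^3$. Let
$$U=\bigcup_{(s,s')\in H}\big(A_{s'}^3\times B_s^3\big)\ \cup\bigcup_{(s,s')\in V}\big(B_s^2\times A_{s'}^2\big).$$
Note that the rectangles of the second kind are smaller than those of the first.

\begin{definition}\label{adm}
A function $f\in C^1(X^2)$ is \emph{admissible} for $\mathcal{T}$ if
\begin{enumerate}
\item[(A1)] $|f|<1$ on $X^2$, and $|\partial_1f|+|\partial_2f|<1$ on $D\times D$;
\item[(A2)] $|f|<\frac1{10}$ outside the interior of $U$;
\item[(A3)] $|f-\beta_{s'}|<h$ on $A_{s'}^2\times B_s^2$ whenever $(s,s')\in H$;
\item[(A4)] $f(x,\alpha_{s'}-h)<\frac12$ and $f(x,\alpha_{s'}+h)>\frac34$ whenever $(s,s')\in V$ and $x\in B_s^1$.
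\end{enumerate}
\end{definition}

Condition (A2) sends every forbidden pair close to the equilibrium. Condition (A3) copies a tile, and condition (A4) allows any tile to be produced.

\begin{proposition}\label{exist}
The admissible functions form a nonempty open subset of $C^1(X^2)$. An admissible polynomial can be computed from $\mathcal{T}$.
\end{proposition}

\begin{proof}
The conditions are finitely many strict inequalities on compact sets, so they are open. The rectangles making up $U$ are disjoint. On $A_{s'}^3\times B_s^3$ let $f_0$ be $\beta_{s'}$ times a smooth cutoff that equals one on $A_{s'}^2\times B_s^2$. On $B_s^2\times A_{s'}^2$ let $f_0$ be $\frac78$ times a smooth cutoff that equals one on $B_s^1\times\{\alpha_{s'}+h\}$ and vanishes on $B_s^1\times\{\alpha_{s'}-h\}$. Each cutoff takes values in $[0,1]$ and is supported in the interior of its rectangle. Setting $f_0=0$ elsewhere gives an admissible function.

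Polynomials are dense in $C^1(X^2)$, so some polynomial is admissible. Each inequality is imposed on a finite union of rational rectangles or segments. If it is true then it is confirmed by evaluation on a fine enough grid, together with a bound on derivatives. Running these checks in parallel over all polynomials produces an admissible one.
\end{proof}

The next theorem is our main tool. It finds all delays that destabilize an admissible function.

\begin{theorem}\label{sim}\textbf{(Stability of Admissible Equations)}
Let $f$ be admissible for $\mathcal{T}$ and let $a,b\geq1$ be coprime.
\begin{enumerate}
\item[(i)] If $b=2N$ is even and $\mathcal{T}$ has a tiling with period $(N-a,N)$ then $E_f(a,b)$ has a nonconstant periodic orbit.
\item[(ii)] In every other case $E_f(a,b)$ is globally stable.
\item[(iii)] If $\mathcal{T}$ has no tiling then $f$ is uniformly stable.
\end{enumerate}
\end{theorem}

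Taking $a=1$, equation (\ref{one}) fails to be globally stable exactly when
\begin{equation}\label{chart}
\tau=2N-1\quad\text{for some }N\in\Sp(\mathcal{T}).
\end{equation}
This condition does not involve $f$. Every admissible function is therefore robust, and is globally stable for $\tau=0$.

\begin{example}\label{count}
Let $S=\mathbb{Z}/q\mathbb{Z}$, $H=\{(s,s)\}$ and $V=\{(s,s+1)\}$. The tilings are $\theta(m,\ell)=\ell+\text{const}$, and $(u,v)$ is a period if and only if $q$ divides $v$. For any admissible $f$, equation (\ref{one}) is globally stable unless $2q$ divides $\tau+1$. More generally $E_f(a,b)$ is globally stable whenever $b<2q$.
\end{example}

The proof of theorem \ref{sim} and the next example use the Poincar\'e-Miranda theorem \cite{Kulpa}. It states that continuous functions $g_1,\dots,g_p$ on a box in $\mathbb{R}^p$ have a common zero if each $g_i$ is negative on the face where $x_i$ is smallest and positive on the face where $x_i$ is largest.

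\begin{example}\textbf{(Constant Delays are Not the Worst Case)}
Let $S=\mathbb{Z}/3\mathbb{Z}$, $H=\{(s,s+1)\}$ and $V=\{(s,-s)\}$. There is no tiling, since $-(s+1)\neq-s+1$. If $f$ is admissible then $E_f(a,b)$ is globally stable for all $a$ and $b$.

However, (A3), (A4) and the Poincar\'e-Miranda theorem give six numbers $x_s\in A_s^1$ and $y_s\in B_s^1$ with
$$y_s=f(x_s,y_{s-1})\quad\text{and}\quad x_s=f(y_{-s},x_s).$$
The sequence that runs through these numbers cyclically solves $x^k=f(x^{k-a_k},x^{k-b_k})$ for suitable periodic delays $1\leq a_k,b_k\leq6$. Thus there is an open set of equations that are stable for all constant delays but not for all periodic ones.
\end{example}

\subsection{Proving Theorem \ref{sim}}
Call a number $x$ \emph{active} if $|x|\geq\frac1{10}$. By (A2), if $f(x,y)$ is active then $(x,y)\in U$, so both $x$ and $y$ are active. An \emph{active lattice solution} is a map $\xi:\mathbb{Z}^2\to X$ with only active values such that
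\begin{equation}\label{lat}
\xi(i,j)=f\big(\xi(i-1,j),\xi(i,j-1)\big)\quad\text{for all }i,j.
\end{equation}

\begin{lemma}\label{decode}
Let $\xi$ be an active lattice solution. After replacing $i$ by $i+1$ if necessary, $\xi(i,j)$ has type $A$ for even $i$ and type $B$ for odd $i$. Moreover, if $\theta(m,\ell)$ is the tile of $\xi(2\ell,m-\ell)$ then $\theta$ is a tiling.
\end{lemma}

\begin{proof}
Since $\xi(i+1,j)$ is active,
\begin{equation}\label{pair}
\big(\xi(i,j),\xi(i+1,j-1)\big)\in U\quad\text{for all }i,j.
\end{equation}
Hence every value has a type and a tile, and the types alternate along each antidiagonal $i+j=\text{const}$.

Each value is the first entry of one pair in (\ref{pair}) and the second entry of another. If its type is $A$, the pair in which it comes second lies in a rectangle $B_s^2\times A_{s'}^2$. If its type is $B$, the same is true of the pair in which it comes first. Therefore every value of $\xi$ lies in one of the smaller intervals $A_s^2$ or $B_s^2$.

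Now suppose $\xi(i,j)$ has type $A$ and tile $s'$. Then the pair (\ref{pair}) lies in $A_{s'}^2\times B_s^2$ for some $(s,s')\in H$. By (A3), $\xi(i+1,j)$ has type $B$ and tile $s'$. Its neighbor $\xi(i,j+1)$ on the antidiagonal then has type $A$. So the values of type $A$ occupy the same parity of $i$ on consecutive antidiagonals, and hence on all of them. We may take this parity to be even.

We have shown that $\xi(2\ell,m-\ell)$ and $\xi(2\ell+1,m-\ell)$ both have the tile $\theta(m,\ell)$. For $(i,j)=(2\ell,m-\ell)$, the inclusion (\ref{pair}) gives $(\theta(m-1,\ell),\theta(m,\ell))\in H$. For $(i,j)=(2\ell+1,m-\ell)$ it gives $(\theta(m,\ell),\theta(m,\ell+1))\in V$.
\end{proof}

\begin{lemma}\label{limit}
For $\nu=1,2,\dots$ let $x_\nu$ be an orbit of $E_f(a_\nu,b_\nu)$ that is active at time $k_\nu$, where $k_\nu/(a_\nu+b_\nu)\to\infty$. Then there is an active lattice solution $\xi$. If $(a_\nu,b_\nu)=(a,b)$ for all $\nu$ then $\xi$ can be chosen so that $\xi(i+b,j-a)=\xi(i,j)$.
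\end{lemma}

\begin{proof}
Let $r_\nu=\lfloor k_\nu/(2a_\nu+2b_\nu)\rfloor$. For $|i|,|j|\leq r_\nu$ let $\xi_\nu(i,j)$ be the value of $x_\nu$ at the time
$$k_\nu+(i-r_\nu)a_\nu+(j-r_\nu)b_\nu\geq0.$$
Then $\xi_\nu$ satisfies (\ref{lat}) for $-r_\nu<i,j\leq r_\nu$. Since $\xi_\nu(r_\nu,r_\nu)$ is active, induction backwards in time shows that every value of $\xi_\nu$ is active. The active numbers form a compact set, so a subsequence of the $\xi_\nu$ converges pointwise to an active lattice solution. If the delays are fixed then $(i+b,j-a)$ and $(i,j)$ correspond to the same time, and this equality of values passes to the limit.
\end{proof}

We now give a proof of theorem \ref{sim}.

\begin{proof}
By (A1) and (A2), $f$ maps $D\times D$ into $D$ with a Lipschitz constant $\lambda\in(0,1)$ in the maximum norm. So there is a unique $\tilde x\in D$ with $f(\tilde x,\tilde x)=\tilde x$. Once an orbit of $E_f(a,b)$ stays in $D$, its largest distance from $\tilde x$ over $\max(a,b)$ consecutive steps shrinks by the factor $\lambda$ every $\max(a,b)$ steps.

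\emph{Part (ii):} Suppose $E_f(a,b)$ is not globally stable. Then some orbit is active at arbitrarily late times. Lemma \ref{limit} gives an active lattice solution with $\xi(i+b,j-a)=\xi(i,j)$. By lemma \ref{decode} the type of $\xi(i,j)$ is determined by the parity of $i$, so $b=2N$ is even. Adding $(N-a,N)$ to $(m,\ell)$ adds $(b,-a)$ to $(2\ell,m-\ell)$. Hence the tiling $\theta$ has the period $(N-a,N)$, and we are in case (i).

\emph{Part (iii):} If there is no tiling then there is no active lattice solution. By lemma \ref{limit} there is an $R$ such that, for all $a$ and $b$, no orbit of $E_f(a,b)$ is active at a time $k\geq R(a+b)$. Together with the contraction on $D$ this gives $|x^k-\tilde x|\leq C\lambda^{k/(a+b)}$, with $C$ independent of $a$ and $b$.

\emph{Part (i):} Here $a$ is odd and $N-a$ is coprime to $N$. Lemma \ref{helix} gives a periodic sequence $\sigma$. Setting $s(2t)=\sigma_t$ we have
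\begin{equation}\label{even}
\big(s(k),s(k+b)\big)\in H\quad\text{and}\quad\big(s(k),s(k+2a-b)\big)\in V\quad\text{for all even }k.
\end{equation}
Let $p$ be an even period of $s$. Consider the box of vectors $(x^k)_{k\in\mathbb{Z}/p\mathbb{Z}}$ with
$$x^k\in A^1_{s(k)}\ \text{ for even }k,\qquad x^k\in B^1_{s(k-a)}\ \text{ for odd }k.$$

If $k$ is odd then $(x^{k-a},x^{k-b})\in A^1_{s(k-a)}\times B^1_{s(k-a-b)}$. By (\ref{even}) and (A3), $f$ maps this pair into the interior of $B^1_{s(k-a)}$. Hence
$$g_k=x^k-f(x^{k-a},x^{k-b})$$
is negative where $x^k$ is smallest and positive where $x^k$ is largest.

If $k$ is even then $(x^{k-a},x^{k-b})\in B^1_{s(k-2a)}\times A^1_{s(k-b)}$. By (\ref{even}), (A4) and $\frac12<x^k<\frac34$, the function
$$g_{k-b}=f(x^{k-a},x^{k-b})-x^k$$
is negative where $x^{k-b}$ is smallest and positive where $x^{k-b}$ is largest.

Since $k\mapsto k-b$ permutes the even residues, this assigns one function to each coordinate. By the Poincar\'e-Miranda theorem these functions have a common zero, which is a $p$-periodic orbit. It is not constant because its types alternate.
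\end{proof}

\section{Destabilizing and Stabilizing Time-Delays}

\subsection{Equations with a Single Delay}
Our first result concerns stability for all delays. It applies to every notion of stability that lies between the two defined in section 2.

\begin{theorem}\label{all}\textbf{(Undecidability of Delay-Independent Stability)}
Let $\mathcal{P}$ be any set of polynomials $f:X^2\to X$ that contains all uniformly stable polynomials and contains only delay-independent stable ones. Then no algorithm decides whether $f\in\mathcal{P}$. This remains true if the input is known to be robust and to be globally stable for $\tau=0$.
\end{theorem}

The second result concerns the use of a delay to stabilize an unstable system.

\begin{theorem}\label{some}\textbf{(Undecidability of Stabilization by Delay)}
No algorithm decides, given a polynomial $f:X^2\to X$, whether (\ref{one}) is globally stable for some $\tau$. This remains true if the input is known to be robust and not to be globally stable for $\tau=0$.
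\end{theorem}

One might still hope for a sequence of increasingly refined sufficient conditions that eventually detects each stable equation. One might also hope that it is enough to examine the delays up to some explicit bound. Neither is the case. By a \emph{sound test} we mean an algorithm, not required to halt, that accepts only delay-independent stable polynomials.

\begin{corollary}\label{cor}
(a) For every sound test there is a robust, delay-independent stable polynomial that the test does not accept.

(b) There is no computable function $T(f)$ such that, whenever (\ref{one}) fails to be globally stable for some delay, it fails for some $\tau\leq T(f)$.

(c) There is no computable function $T(f)$ such that, whenever (\ref{one}) is globally stable for some delay, it is globally stable for some $\tau\leq T(f)$.
\end{corollary}

Part (a) applies to any search through expansions, restrictions, or finitely described Lyapunov functionals whose validity can be checked by a computer. Since the polynomial is robust, the test fails at an interior point of the set of delay-independent stable equations.

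\subsection{Cohen-Grossberg Networks}
Consider the discrete-time Cohen-Grossberg network \cite{CG1983,BW2013} on $\mathbb{R}^n$ given by
\begin{equation}\label{CGeq}
x_j^{k+1}=\sum_{i=1}^nW_{ij}\tanh\big(x_i^{k-\tau_{ij}}\big)+c_j .
\end{equation}
This is the case $\epsilon=1$ of the time-delayed model in \cite{BW2013}. We suppose that $W$ and $c$ are rational, that one marked connection has delay $\tau$, and that all other delays are zero.

\begin{theorem}\label{CG}
No algorithm decides, given $W$, $c$ and the marked connection, whether (\ref{CGeq}) is globally stable for every $\tau$. This remains true if the network is known to be globally stable for $\tau=0$.
\end{theorem}

\subsection{Proof of Theorems \ref{all}, \ref{some}, and \ref{CG}}
A periodic tiling need not have a period of the form $(N-1,N)$. The following lemma removes this obstacle.

\begin{lemma}\label{idle}
From a tile set $\mathcal{T}$ one can compute a tile set $\mathcal{T}'$ with these properties. If $\mathcal{T}'$ has a tiling then so does $\mathcal{T}$. If $\mathcal{T}'$ has a periodic tiling then so does $\mathcal{T}$. If $\mathcal{T}$ has a periodic tiling then $\Sp(\mathcal{T}')\neq\emptyset$.
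\end{lemma}

\begin{proof}
The tiles of $\mathcal{T}'$ are the pairs $(s,e)\in S\times\{0,1\}$. The tile $(s',e')$ may stand to the right of $(s,e)$ if $e=e'$ and $(s,s')\in H$. It may stand above $(s,e)$ if either $e'=0$ and $(s,s')\in V$, or else $e=0$, $e'=1$ and $s=s'$.

In a tiling by $\mathcal{T}'$ the flag $e$ is constant along rows. A row with flag $1$ repeats the row below it, which has flag $0$. Deleting the rows with flag $1$ gives a tiling by $\mathcal{T}$, and this is periodic if the original tiling was. Conversely, take a tiling by $\mathcal{T}$ with periods $(p,0)$ and $(0,p)$ and repeat every $p$th row. The result has the periods $(p,0)$ and $(0,p+1)$, so $p+1\in\Sp(\mathcal{T}')$.
\end{proof}

Combining lemmas \ref{helix} and \ref{idle} with theorem \ref{sim}, any $f$ that is admissible for $\mathcal{T}'$ has the following properties.
\begin{enumerate}
\item[(P1)] If $\mathcal{T}$ has a periodic tiling then there is an $N$ such that $E_f(d,2Nd)$ has a nonconstant periodic orbit for every $d\geq1$.
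\item[(P2)] If $\mathcal{T}$ has no periodic tiling then $E_f(a,b)$ is globally stable for all $a,b$.
\item[(P3)] If $\mathcal{T}$ has no tiling then $f$ is uniformly stable.
\end{enumerate}

A proof of theorem \ref{all} is now immediate.

\begin{proof}
Given $\mathcal{T}$, compute a polynomial $f$ admissible for $\mathcal{T}'$. It is robust and globally stable for $\tau=0$. By (P3), $f\in\mathcal{P}$ if $\mathcal{T}$ has no tiling. By (P1), $f\notin\mathcal{P}$ if $\mathcal{T}$ has a periodic tiling. An algorithm for $\mathcal{P}$ would contradict theorem \ref{GK}.
\end{proof}

Next we prove theorem \ref{CG}.

\begin{proof}
Consider the network with elements $v,w,u_1,\dots,u_M$ and rational coefficients given by
\begin{align*}
w^{k+1}&=\tanh v^{k-\tau},\\
u_l^{k+1}&=p_l\tanh v^k+q_l\tanh w^k+r_l,\\
v^{k+1}&=\sum_{l=1}^M d_l\tanh u_l^k .
\end{align*}
It has the form (\ref{CGeq}). For $k\geq3$ the sequence $x^k=\tanh v^k$ satisfies $E_f(2,\tau+3)$, where
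\begin{equation}\label{form}
f(x,y)=\tanh\Big(\sum_{l=1}^M d_l\tanh(p_lx+q_l\tanh y+r_l)\Big).
\end{equation}
If $x^k$ converges then so do $w^k$, $u_l^k$ and $v^k$, with limits determined by that of $x^k$. Conversely, a periodic orbit of $E_f(2,\tau+3)$ has values in $(-1,1)$. It gives a periodic orbit of the network on setting $v^k=\artanh x^k$ and defining $w$ and $u_l$ by their equations.

Let $f_0$ be the smooth admissible function for $\mathcal{T}'$ from proposition \ref{exist}. The function $\artanh f_0(x,\artanh y)$ extends by zero to a smooth function on $\mathbb{R}^2$. Finite sums $\sum_l d_l\tanh(p_lx+q_ly+r_l)$ approximate any smooth function in the $C^1$ norm on a compact set \cite{Hornik}, and the coefficients may be taken rational. Hence some function (\ref{form}) is admissible for $\mathcal{T}'$. It can be found by the search in proposition \ref{exist}.

For this $f$ the network is globally stable when $\tau=0$, by theorem \ref{sim}(ii) with $(a,b)=(2,3)$. If $\mathcal{T}$ has no periodic tiling then it is globally stable for every $\tau$ by (P2). Otherwise, by (P1) with $d=2$, it has a nonconstant periodic orbit for $\tau=4N-3$. The result follows from theorem \ref{GK}.
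\end{proof}

For theorem \ref{some} we need a tile set whose spectrum is all of $\{1,2,\dots\}$ exactly when a given tile set has a tiling.

\begin{lemma}\label{seam}
From a tile set $\mathcal{T}$ one can compute a tile set $\mathcal{T}''$ such that $\Sp(\mathcal{T}'')$ contains every $N\geq1$ if and only if $\mathcal{T}$ has a tiling.
\end{lemma}

\begin{proof}
Consider sequences of triples
$$(s_t,\mu_t,c_t)\in(S\cup\{\#\})\times\{0,1\}\times\{-1,0\},\qquad t\in\mathbb{Z}.$$
Let $\chi_t=1$ if $s_t=\#$ and $\chi_t=0$ otherwise. For a given $N$ we impose the following rules for all $t$.
\begin{enumerate}
\item[(R1)] $\chi_{t+N}=\chi_t$, \ $\mu_{t+N+1}=\mu_t$ \ and \ $\chi_t\chi_{t+1}=0$.
\item[(R2)] $c_{t+1}-c_t=\chi_t-\mu_t-\chi_t\mu_t$.
\item[(R3)] $(s_t,s_{t+1})\in H$ if neither entry is $\#$, and $(s_t,s_{t+N})\in V$ if neither entry is $\#$.
\end{enumerate}

The substitution $t=mN-\ell(N-1)$ identifies sequences with arrays on $\mathbb{Z}^2$ having the period $(N-1,N)$. It turns the shifts by $1$, $N$ and $N+1$ into the shifts by $(1,1)$, $(1,0)$ and $(2,1)$. The rules thereby become a condition on each $3\times2$ block of the array, and this condition does not depend on $N$. Take as tiles the blocks that satisfy it, and allow two blocks to be neighbors if they agree on their overlap. Tilings with period $(N-1,N)$ then correspond to solutions of (R1)--(R3).

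To obtain $\mathcal{T}''$ add three more tiles $e\in\mathbb{Z}/3\mathbb{Z}$, with only the horizontal pairs $(e,e+1)$ and the vertical pairs $(e,e)$ allowed. Then $N\in\Sp(\mathcal{T}'')$ if and only if the rules have a solution or $N\equiv1\pmod 3$. In particular $1\in\Sp(\mathcal{T}'')$.

Suppose $\mathcal{T}$ has a tiling $\theta$ and $N\geq2$. Let $s_t=\#$ if $N$ divides $t$, and let $s_{i+jN}=\theta(i,j)$ for $1\leq i\leq N-1$. Let $\mu_t=1$ exactly when $N+1$ divides $t$, and put
$$c_t=\Big\lceil\frac tN\Big\rceil-\Big\lceil\frac t{N+1}\Big\rceil-\Big\lceil\frac t{N(N+1)}\Big\rceil .$$
Without the ceilings this expression vanishes, so $-2<c_t<1$. All three rules hold, and $N\in\Sp(\mathcal{T}'')$.

Conversely, suppose the rules have a solution for a prime $N$. Let $\kappa$ be the sum of $\chi_t$ over $N$ consecutive times and $\rho$ the sum of $\mu_t$ over $N+1$ consecutive times. By (R1), $\kappa<N$. The right side of (R2) has period $N(N+1)$ and $c_t$ is bounded, so its sum over one period is zero. By the Chinese remainder theorem this says that $\kappa(N+1)-\rho N-\kappa\rho=0$, or
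$$\rho\,(N+\kappa)=\kappa\,(N+1).$$
If $\kappa\geq1$ then $\kappa$ is coprime to $N+\kappa$. Thus $N+\kappa$ divides $N+1$, and $\kappa=1$. So in any case there are $N-1$ consecutive residues modulo $N$ at which $\#$ never occurs. By (R3), $\mathcal{T}$ tiles a vertical strip of width $N-1$.

If $\mathcal{T}$ has no tiling it cannot tile arbitrarily wide strips. Then all large primes $N\equiv2\pmod3$, of which there are infinitely many, lie outside $\Sp(\mathcal{T}'')$.
\end{proof}

A proof of theorem \ref{some} is the following.

\begin{proof}
By (\ref{chart}) an admissible function is globally stable for all even $\tau$. We modify definition \ref{adm} so that these delays become unstable while nothing changes for odd $\tau$.

Let $Q=[\frac15,\frac25]$ and $Q_0=[\frac14,\frac7{20}]$, and let $P=-Q$ and $P_0=-Q_0$. Call $f$ \emph{padded} if it satisfies (A1)--(A4) for $\mathcal{T}''$, with $U$ enlarged by the squares $P\times P$ and $Q\times Q$, and if in addition
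\begin{enumerate}
\item[(A5)] $-\frac1{10}<f<\frac12$ on $P\times P$, and $f<\frac1{10}$ on $Q\times Q$;
\item[(A6)] $f$ maps $P_0\times P_0$ into the interior of $Q_0$, and $Q_0\times Q_0$ into the interior of $P_0$.
\end{enumerate}
Adding two more cutoffs, of heights $\pm\frac3{10}$, to $f_0$ gives a padded function. As in proposition \ref{exist}, the padded functions form an open set and a padded polynomial can be computed.

By (A6) and the intermediate value theorem there are $p\in P_0$ and $q\in Q_0$ with $f(p,p)=q$ and $f(q,q)=p$. For even $\tau$ the sequence $p,q,p,q,\dots$ is an orbit of (\ref{one}), so the equation is not globally stable.

Now let $\tau=2N-1$. The proofs of theorem \ref{sim}(i) and lemma \ref{limit} apply unchanged. Let $\xi$ be an active lattice solution with $\xi(i+2N,j-1)=\xi(i,j)$. By (\ref{pair}), each antidiagonal of $\xi$ lies entirely in $P$, entirely in $Q$, or entirely in the intervals $A_s^3$ and $B_s^3$. By (A5) an antidiagonal in $P$ is followed by one in $Q$, and one in $Q$ by one in $P$. On an antidiagonal of the third kind, the argument of lemma \ref{decode} puts all values in the intervals $A_s^2$ and $B_s^2$. By (A3) the next antidiagonal then contains a value of type $B$, so it is also of the third kind.

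Hence either all antidiagonals are of the third kind or they alternate between $P$ and $Q$. The latter is impossible, because the shift by $(2N,-1)$ preserves $\xi$ and changes $i+j$ by an odd number. So lemma \ref{decode} applies. As in theorem \ref{sim}, equation (\ref{one}) with $\tau=2N-1$ is globally stable if and only if $N\notin\Sp(\mathcal{T}'')$.

The stability chart of every padded function is therefore $\{2N-1:N\geq1,\ N\notin\Sp(\mathcal{T}'')\}$. In particular padded functions are robust. By lemma \ref{seam} this chart is nonempty if and only if $\mathcal{T}$ has no tiling, and the result follows from theorem \ref{GK}.
\end{proof}

Lastly we prove corollary \ref{cor}.

\begin{proof}
Suppose a sound test accepts every robust, delay-independent stable polynomial. Given $\mathcal{T}$, run the test on a polynomial admissible for $\mathcal{T}'$, and at the same time search for a periodic tiling by $\mathcal{T}$. By (P1) and (P2) exactly one of the two procedures succeeds. This contradicts theorem \ref{GK} and proves (a).

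For the polynomials constructed above, lemma \ref{helix} decides global stability for each given $\tau$. A computable bound as in (b) or (c) would then decide whether $\mathcal{T}$ has a periodic tiling, or a tiling, respectively.
\end{proof}

\section{Graph Structure and Delay-Independent Stability}

\subsection{A Classification of Graphs of Interactions}
We now return to the networks (\ref{net}), in which each edge has its own delay. The equation $E_f(a,b)$ arises by restricting a network to a vertex that lies on two cycles. The next theorem shows that this configuration is the only source of difficulty.

\begin{theorem}\label{graph}
For a directed graph $\Gamma$ the following are equivalent.
\begin{enumerate}
\item[(a)] No two distinct cycles of $\Gamma$ have a vertex in common.
\item[(b)] For every network on $\Gamma$ and every choice of delays, the time-delayed network is globally stable if and only if the undelayed network is.
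\item[(c)] There is an algorithm that decides whether a polynomial network on $\Gamma$ is delay-independent stable.
\end{enumerate}
\end{theorem}

\begin{example}
Consider two elements that act on each other. If neither has a loop then the graph is a single cycle. Delays have no effect on global stability, and for polynomial networks stability can be decided. Adding one loop gives the networks
$$x_1^{k+1}=F_1\big(x_1^{k-\tau_{11}},x_2^{k-\tau_{21}}\big),\qquad x_2^{k+1}=F_2\big(x_1^{k-\tau_{12}}\big),$$
for which delay-independent stability is undecidable.
\end{example}

\subsection{Proof of Theorem \ref{graph}}
We need a form of Coppel's theorem \cite{Coppel}, whose short proof we include.

\begin{lemma}\label{coppel}
If $g:X\to X$ is continuous and $g\circ g$ has only one fixed point $\tilde x$ then $\bigcap_{k\geq1}g^k(X)=\{\tilde x\}$.
\end{lemma}

\begin{proof}
The point $\tilde x$ is also the only fixed point of $g$. So both $g(x)-x$ and $g(g(x))-x$ are positive for $x<\tilde x$ and negative for $x>\tilde x$. The intersection is an interval $K=[m,M]$ containing $\tilde x$, and $g(K)=K$.

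Suppose $M>\tilde x$. Choose $p,q\in K$ with $g(p)=m$ and $g(q)=M$. Then $q<\tilde x$, so $m<\tilde x$, and hence $p>\tilde x$. Since $g(p)\leq q<g(\tilde x)$, there is an $r\in(\tilde x,p]$ with $g(r)=q$. Then $g(g(r))=M\geq r$, which is a contradiction. The case $m<\tilde x$ is symmetric.
\end{proof}

A proof of theorem \ref{graph} is the following.

\begin{proof}
\emph{Case 1:} Suppose (a) holds. Then each strongly connected component of $\Gamma$ is a single cycle or a vertex without a loop. Order the components so that edges between them point forward. We go through the components in this order and try to assign a value $\tilde x_j$ to each vertex.

To a vertex without a loop that forms a component we assign the value of $F_j$ at the values already assigned. For a cycle, fix all inputs from outside the cycle at their assigned values. Composing the functions once around the cycle, starting from one of its vertices $j$, gives a map $g:X\to X$. If $g\circ g$ has more than one fixed point we stop and say that the procedure fails. Otherwise we let $\tilde x_j$ be the fixed point, and assign its successive images to the other vertices of the cycle. This procedure does not involve the delays.

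Fix any delays, and for a cycle let $L$ be the sum of $\tau_{ij}+1$ over its edges. Suppose the procedure fails at this cycle. Hold all earlier vertices at their assigned values. The orbits on the cycle are then governed by $x_j^k=g(x_j^{k-L})$. Since $g$ has either two fixed points or an orbit of period two, this equation has two constant solutions or a nonconstant periodic one. The network is not globally stable.

Suppose instead that the procedure does not fail. We show by induction over the components that every orbit converges to $\tilde{\mathbf{x}}$. For a vertex without a loop this follows from continuity. For a cycle whose outside inputs converge, uniform continuity gives $x_j^k-g(x_j^{k-L})\to0$. The set $\Omega$ of limit points of $x_j^k$ therefore satisfies $\Omega\subseteq g(\Omega)$. By lemma \ref{coppel}, $\Omega=\{\tilde x_j\}$, and the other vertices of the cycle converge as well.

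So for any delays the network is globally stable if and only if the procedure does not fail. This proves (b). For a polynomial network the assigned values are algebraic numbers, and each step can be carried out by Tarski's decision procedure for the real field \cite{Tarski}. This proves (c).\\

\emph{Case 2:} Suppose two distinct cycles meet, and call one of them $C$. The other has an edge not in $C$. Following it backwards and forwards until it reaches $C$ gives a path $\Pi$ from a vertex $u\in C$ to a vertex $v\in C$, possibly with $u=v$, that has no edges and no interior vertices in $C$. Let $C'$ be the cycle that runs along $C$ from $v$ to $u$ and returns along $\Pi$.

The cycles $C$ and $C'$ enter $v$ from different vertices $i$ and $i'$. Every other vertex of $C\cup\Pi$ has exactly one predecessor in $C\cup\Pi$. Given $f:X^2\to X$, define a network on $\Gamma$ as follows. Let $F_v=f(x_i,x_{i'})$, let each other vertex of $C\cup\Pi$ copy its predecessor, and let $F_j=0$ at the remaining vertices.

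For any delays, $x_v$ eventually satisfies $E_f(a,b)$, where $a$ and $b$ are the sums of the delays plus one over the edges of $C$ and of $C'$. The other vertices of $C\cup\Pi$ carry delayed copies of $x_v$. Thus the network is globally stable if $E_f(a,b)$ is, and a periodic orbit of $E_f(a,b)$ gives a periodic orbit of the network.

Let $a_0$ and $b_0$ be the lengths of $C$ and $C'$. The edge from $i$ to $v$ is not on $C'$, and the edge from $i'$ to $v$ is not on $C$. By varying the delays on these two edges we obtain every pair $(a,b)$ with $a\geq a_0$ and $b\geq b_0$.

Take $f$ admissible for the tile set of example \ref{count} with $2q>b_0$. The undelayed network is globally stable, but the delays with $(a,b)=(d,2qd)$ and $d$ large give a nonconstant periodic orbit. So (b) fails.

Finally, given $\mathcal{T}$, take a polynomial $f$ admissible for $\mathcal{T}'$. By (P1) and (P2) the network is delay-independent stable if and only if $\mathcal{T}$ has no periodic tiling. By theorem \ref{GK}, (c) fails.
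\end{proof}

\section{Concluding Remarks}
The spectral test of \cite{BW2013} and its refinements give sufficient conditions for a network to be stable under all constant delays. Our results show that this limitation is not a defect of the method. Once two cycles of the graph of interactions meet, the order in which a signal travels around them does not affect its arrival time, and the history of the network is laid out on a plane. Local constraints on that plane can express any tiling problem. An exact computable criterion must therefore restrict either the graph, as in theorem \ref{graph}, or the form of the interactions.

Several questions remain. Our reductions use polynomials of unbounded degree and neural networks of unbounded size, and we do not know what happens when these are fixed. Theorem \ref{CG} concerns a single delayed connection, and makes no claim about sigmoidal networks in which all connections are delayed independently. We have also treated only discrete time. It would be interesting to know whether delay-independent stability is undecidable for robust delay differential equations, where no common clock keeps the symbols aligned.

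\end{document}
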